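# NON-PERTURBATIVE CONTROL OF THE FINITE TEMPERATURE EFFECTIVE POTENTIAL IN MULTI-SCALAR THEORIES

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We bound the difference between the exact finite temperature effective potential and the convex envelope of the daisy-improved potential, for an arbitrary stable quartic interaction of $N$ scalar fields in four dimensions. At weak coupling the difference is $O(\lambda^2\ln\lambda)$, smaller than the $\lambda^{3/2}$ daisy term. The bound holds through phase transitions, in the presence of Goldstone bosons, and for cutoffs exponentially large in $1/\lambda$. As a consequence we prove the high temperature symmetry non-restoration predicted by Weinberg.

## I. Introduction

Most of what is known about symmetry changes in the early universe is read from the finite temperature effective potential, whose study began with Kirzhnits and Linde [1], Dolan and Jackiw [2], and Weinberg [3]. At high temperature infinitely many graphs must be summed. Amelino-Camelia and Pi [4] summed the daisy and super-daisy graphs of one-component $\lambda\Phi^4$ theory with the composite operator formalism [5]. They found that terms linear in the effective mass cancel, and that the leading correction to the one-loop potential is $-TM_L^3/12\pi$, where $M_L$ includes the lowest order thermal mass. The same form follows from the ring prescriptions [6].

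Later work has included the sunset graph and mixing among many fields [7,8], and has shown that the counterterms can be chosen independent of temperature to all orders [9]. These results are statements about graphs. They do not bound what is left out, and the expansion parameter $\lambda T/M$ is not small near a transition or in a Goldstone direction. Constructive methods do control the remainder in the four-dimensional $O(N)$ model [10], but that work concerns the vacuum.

The remainder matters most in theories with several fields. Weinberg [3] observed that a negative cross coupling can make a thermal mass squared negative, so that a symmetry stays broken on heating. Some self-consistent calculations removed this effect [11] and others kept it [12]. A first four-dimensional simulation did not see it, while later ones did [13]. On a fixed lattice the symmetry is provably restored at sufficiently high temperature [14]. Recent work gives further examples by expansion methods [15], and proofs for certain classical lattice models [16]. To our knowledge there has been no proof for Weinberg's model.

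The purpose of this paper is to turn the result of Ref. [4] into a theorem about the functional integral, and to extend it to every stable quartic interaction. The approximate formula is the familiar one. What is new is the non-perturbative error bound, uniform in the cutoff, and the proof of non-restoration that follows from it. We do not assume that the interaction is convex or has any symmetry beyond $\Phi\to-\Phi$.

We use Polchinski's flow equation [17], with kernel estimates in the spirit of Brydges and Kennedy [18]. Inserting an approximate flow into a variational formula is an idea from stochastic control [19]. We truncate the flow at a polynomial degree of order $1/\lambda$ and control large fields by Gaussian domination [20], so no cluster expansion is needed.

## II. Variational Bounds for the Free Energy

We work on a periodic lattice with $\beta=1/T$ sites in Euclidean time and $L\ge\beta$ sites in each space direction, both even. By $T=0$ we mean $\beta=L$. The lattice spacing is the unit of length, so the cutoff is 1, and the volume is $\Omega=\beta L^3$. We always take $L\to\infty$ with everything else fixed, and we omit terms that vanish in this limit.

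Lattice differences are denoted by $\nabla$, and the lattice Laplacian by $\Box$; the symbol of $-\Box$ is $\hat k^2$. Derivatives with respect to the field are denoted by $\partial$. We write $\Delta=\sum_a\partial_a^2$ for the Laplacian on $\mathbb R^N$, $\Delta_{\mathcal G}=(\partial,\mathcal G\partial)$, and $\|b\|_{\mathcal G}^2=(b,\mathcal Gb)$.

Let $\mathcal D$ be a covariance commuting with $\Box$. Let $\gamma_t$ be the Gaussian measure with covariance $\mathcal D_t=e^{t\Box}\mathcal D$, and put $\mathcal G_t=-\partial_t\mathcal D_t$. We allow $\mathcal D=(-\Box)^{-1}$. In that case the constant mode carries Lebesgue measure and $\mathcal G_t=e^{t\Box}$ on all modes.

Given a random field $X_0$ with law $\nu_0$, let $\nu_t$ be the law of

$$X_t=e^{t\Box}X_0+\xi_t ,\tag{2.1}$$

where $\xi_t$ is an independent centered Gaussian with covariance $e^{t\Box}(1-e^{t\Box})\mathcal D$. For a family of polynomials $W_t$, define the error in the flow equation by

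$$R_t=\partial_tW_t-\tfrac12\Delta_{\mathcal G_t}W_t+\tfrac12\|\partial W_t\|^2_{\mathcal G_t}.\tag{2.2}$$

Write $d\nu_t/d\gamma_t=e^{-v_t}$. Then $e^{-v_t}$ is the Gaussian convolution of $e^{-v_0}$ with covariance $\mathcal D_0-\mathcal D_t$, so $v_t$ solves the flow equation with no error. The density of $\gamma_t$ obeys $\partial_t\gamma_t=-\frac12\Delta_{\mathcal G_t}\gamma_t$. With $H$ the relative entropy, an integration by parts gives

$$\frac d{dt}\big[H(\nu_t|\gamma_t)+\nu_t(W_t)\big]=\nu_t\Big(R_t-\tfrac12\|\partial W_t-\partial v_t\|^2_{\mathcal G_t}\Big).$$

[In our applications $\partial v_t$ is a conditional expectation of a polynomial, and all terms are integrable.] Hence

$$H(\nu_0|\gamma_0)+\nu_0(W_0)\ \ge\ H(\nu_t|\gamma_t)+\nu_t(W_t)-\int_0^t\nu_s(R_s)\,ds .\tag{2.3}$$

When $\nu_0\propto e^{-W_0}\gamma_0$, the left side equals $-\ln\gamma_0(e^{-W_0})$.

For the opposite bound, choose a trial law $\nu$ for $X_t$ and a bounded Lipschitz function $b_s(X)$. Run a diffusion from $s=t$ down to $s=0$, with drift $-\mathcal G_sb_s$ and noise covariance $\mathcal G_s$. By Girsanov's theorem and Jensen's inequality,

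$$-\ln\gamma_0(e^{-W_0})\le H(\nu|\gamma_t)+\Big\langle W_0(X_0)+\tfrac12\int_0^t\|b_s\|^2_{\mathcal G_s}ds\Big\rangle .$$

Itô's formula for $W_s(X_s)$ turns this into

$$-\ln\gamma_0(e^{-W_0})\ \le\ H(\nu|\gamma_t)+\nu(W_t)+\int_0^t\Big\langle\tfrac12\|\partial W_s-b_s\|^2_{\mathcal G_s}-R_s\Big\rangle ds .\tag{2.4}$$

For $t=0$ and Gaussian $\nu$, this is the variational principle behind the Hartree-Fock approximation of Ref. [4].

Finally we recall Gaussian domination [20]. Suppose the action on an even periodic lattice is $\frac12(\Phi,-\Box\Phi)$ plus any confining single-site potential, the same at every site. Then for every $\psi$ with $\sum_x\psi_x=0$,

$$\langle e^{(\psi,\Phi)}\rangle\le e^{\frac12(\psi,(-\Box)^{-1}\psi)} .\tag{2.5}$$

Put $D_t=e^{t\Box}(-\Box)^{-1}$, and say that a field is *dominated by $D_t$* if it obeys (2.5) with $D_t$ on the right. If $X_0$ is dominated by $D_\tau$ and $\mathcal D\le D_\tau$, then (2.1) shows that $X_t$ is dominated by $D_{\tau+t}$.

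Throughout we write $\ell=\sqrt{1+t}$. A field dominated by $D_t$, with space-time average $\bar X$, satisfies

$$\|X_x-\bar X\|_p\le C\sqrt{p\,c_t},\qquad \|\nabla X_x\|_p\le C\sqrt{p\,(\ell^{-4}+T\ell^{-3})},\tag{2.6}$$

where $\|\cdot\|_p$ is the $L^p$ norm of a random variable and $c_t=D_t(x,x)\le C(\ell^{-2}+T/\ell)$.

## III. Multi-Component $\lambda\Phi^4$ Theory

### A. Effective Potential $V(\phi,T)$

Let $\Phi_x\in\mathbb R^N$, and consider the action

$$I(\Phi)=\tfrac12(\Phi,-\Box\Phi)+\sum_x\big[u_0(\Phi_x)+U_0(\Phi_x)-J\cdot\Phi_x\big],\tag{3.1}$$

where $u_0$ is a quadratic form and $U_0$ a positive definite quartic form. The free energy and the exact effective potential are

$$f(J)=-\lim_{L\to\infty}\Omega^{-1}\ln\int D\Phi\,e^{-I(\Phi)},\qquad V(\phi,T)=\sup_J\,[f(J)+J\cdot\phi].\tag{3.2}$$

[Our estimates apply equally to the limit along any subsequence.]

The function $f$ is concave. Where it is differentiable, $\phi_J=-\partial f/\partial J$ is the expectation value of the field. Let $\mathcal M(T)$ be the set of limit points of $\phi_J$ as $J\to0$. It is non-empty and invariant under the symmetries of the action. A non-zero element of $\mathcal M(T)$ means that $f$ has a cusp at $J=0$, which is spontaneous symmetry breaking.

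Given a renormalized tree potential $V^0$, define

$$V^0=\tfrac12\phi\cdot m^2\phi+\lambda P(\phi),\qquad V_L=V^0+\frac{T^2}{24}\Delta V^0,\qquad M_L^2=\partial\partial V_L,$$

$$V_D=V_L-\frac T{12\pi}\,{\rm tr}\,(M_L^2)_+^{3/2},\tag{3.3}$$

where $(\cdot)_\pm\ge0$ denote the positive and negative parts of a matrix. For $N=1$, $V_D$ is the real part of the improved potential of Ref. [4], up to a constant.

**Theorem.** *Fix $N$, a positive definite quartic form $P$, and $K\ge1$. There are constants $\lambda_0,\varepsilon_0,C>0$ with the following property. Let*

$$0<\lambda\le\lambda_0,\qquad e^{-\varepsilon_0/\lambda}\le\mu\le1,\qquad \|m^2\|\le K\lambda\mu^2 .$$

*Then there are temperature independent bare potentials $u_0$ and $U_0=\lambda P+O(\lambda^2\ln\mu)$, with all the orthogonal symmetries of $V^0$, such that the following holds for every $0\le T\le\sqrt\lambda$. Put*

$$\sigma=\max(\mu,T),\qquad \eta=\lambda^2\sigma^4\ln\frac{\sigma}{\lambda\mu}.$$

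*For some $\phi$-independent $f_0(T)$, and with* conv *denoting the convex envelope,*

$$\big|V(\phi,T)-f_0(T)-{\rm conv}\,V_D(\phi,T)\big|\le C\eta\qquad\text{for }|\phi|\le K\sigma,\tag{3.4}$$

$$V_D(\phi,T)\le\min V_D+C\eta\qquad\text{for }\phi\in\mathcal M(T).\tag{3.5}$$

For $T\sim\mu$ the potential is of order $\lambda T^4$, the daisy term is of order $\lambda^{3/2}T^4$, and the error is $O(\lambda^2T^4\ln\lambda)$. The case $T=0$ identifies $m^2$ and $\lambda P$ with the parameters of the vacuum.

The rest of this section is the proof. Constants are fixed in the following order: those of Sec. III B; then $K_1,K_2,K_3,h_0$; then $\varepsilon_1$; and finally $\varepsilon_0$ and $\lambda_0$. No constant $C$ depends on the last three.

### B. Renormalizing the Effective Potential

The renormalization is done once, on $\mathbb Z^4$. Let $G_t(x)$ be the kernel of $e^{t\Box}$ there, and let $|x|$ be the $\ell^1$ distance. Shifting its Fourier integral by $2i/\ell$ gives

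$$|\nabla^iG_s(x)|\le C\ell^{-4-i}e^{-2|x|/\ell},\qquad i\le2,\quad t/2\le s\le t .\tag{3.6}$$

Let $n_*$ be the largest even integer not exceeding $\varepsilon_1/\lambda$, and take $\varepsilon_0\le\varepsilon_1/10$. We consider homogeneous polynomials $V_n(X)$ of degree $n=2,4,\dots,n_*$. Their kernels $v_n$ are symmetric, and invariant under translations and under $x\to-x$. They obey the truncated flow

$$\partial_tV_n=\tfrac12\Delta_{G_t}V_{n+2}-\tfrac12\sum_{i+i'=n+2}(\partial V_i,G_t\,\partial V_{i'}),\qquad V_{n_*+2}=0,\tag{3.7}$$

starting from the bare potential.

Let $e_i(r)=\sum_{m\ge i}r^m/m!$. At time $t$ we use the seminorms

$$|V_n|_i=\sum|v_n(0,x_2,\dots,x_n)|\;e_i({\rm diam}/\ell),\qquad i=0,1,2.$$

The sum runs over positions and component indices, and diam is the diameter of the $n$ points. A seminorm evaluated at time $t$ is at most $(\ell_s/\ell_t)^i$ times its value with the weight of an earlier time $s$.

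Let $u_t$ and $U_t$ be the values per site of $V_2$ and $V_4$ on constant fields, and let $V_2'=V_2-\sum_xu_t(X_x)$. Forms on $\mathbb R^N$ are measured by the $\ell^1$ norm of their coefficients. The running mass term is

$$r_t=u_t+\tfrac12\bar c_t\,\Delta U_t,\qquad \bar c_t=\int_t^\infty G_s(0)\,ds\le C\ell^{-2}.$$

Put $t_\mu=\mu^{-2}-1$. We shall show that the bare potential can be chosen so that, for $0\le t\le t_\mu$ and suitable constants $a,A,B$,

$$|V_n|_0\le a\,n^{-3}(A\lambda)^{n/2-1}\ell^{\,n-4}\qquad(n\ge4),\tag{3.8a}$$

$$|V_4|_1\le C\lambda^2,\qquad |V_2|_2\le\lambda\ell^{-2},\qquad|u_t|\le B\lambda\ell^{-2},\tag{3.8b}$$

$$|\partial_tU_t|\le C\lambda^2\ell^{-2},\qquad|\partial_tr_t|\le C\lambda^2\ell^{-4},\qquad U_t\ge\tfrac12\lambda P,\tag{3.8c}$$

$$r_{t_\mu}=\tfrac12\phi\cdot m^2\phi,\qquad U_{t_\mu}=\lambda P .\tag{3.8d}$$

On the right side of (3.7), $V_2$ appears only convolved with the heat kernel. Since $v_2$ is even, the contribution of $V_2'$ is a sum of second differences of $G_s$. By (3.6),

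$$\sum_y|G_s(y+x)+G_s(y-x)-2G_s(y)|\,e^{|y|/\ell}\le Ce_2(|x|/\ell),$$

and therefore

$$\sum_y|(G_s*v_2)(y)|\,e^{|y|/\ell}\le C\big(|u_t|+|V_2|_2\big),\qquad t/2\le s\le t.\tag{3.9}$$

Put $y_2=\ell^2(|u_t|+|V_2|_2)$, and $y_n=\ell^{4-n}|V_n|_0$ for $n\ge4$. Contracting two legs does not increase the diameter. Joining two kernels adds their diameters and the length of the joining line. Thus

$$|\partial_tV_n|_0\le C_0\,\ell^{\,n-6}\Big[n^2y_{n+2}+\sum_{i+i'=n+2}i\,i'\,y_iy_{i'}\Big].\tag{3.10}$$

[For $n=2$, write $G_t=G_{t/2}*G_{t/2}$ and use (3.9) twice.]

Choose $a=1/(24C_0)$, and choose $A$ so that (3.8a) reads $|V_4|_0\le2\lambda|P|$ for $n=4$. Choose $\rho\le|P|/2$ so that every quartic form within $2\rho$ of $P$ is at least $P/2$. Let $|U_0-\lambda P|\le\rho\lambda$, and let $u_0$ be arbitrary. For the moment, replace $u_t$ on the right side of (3.7) by its radial projection onto the ball of radius $B\lambda\ell^{-2}$.

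Consider paths that obey (3.8a) and the first two bounds in (3.8b). We check that the integrated equations map this set into itself.

For $n\ge6$ we use $\int_0^t\ell_s^{\,n-6}ds\le6\ell^{\,n-4}/n$ and $\sum_{i,i'\ge4}(ii')^{-2}\le2/n^2$. Then (3.10) returns (3.8a) multiplied by

$$6C_0\big[A\lambda n+2a+4(B+1)\lambda\big].$$

This factor is at most 1 for small $\varepsilon_1$.

For $n=4$ we have $|\partial_tV_4|_0\le C_1\lambda^2\ell^{-2}$, with $C_1$ depending only on $a,A,B,C_0$. So $V_4$ moves by at most $2C_1\lambda^2\ln\ell\le\rho\lambda$. Since $V_4$ is local at $t=0$,

$$|V_4|_1\le\int_0^t\frac{\ell_s}{\ell_t}\,C_1\lambda^2\ell_s^{-2}\,ds\le2C_1\lambda^2 .$$

For $n=2$, only the non-local part of $V_4$ and the quadratic term contribute to $|\cdot|_2$. Hence $|\partial_tV_2|_2\le C\lambda^2\ell^{-4}$, and $|V_2|_2\le C\lambda^2\ell^{-2}\ln\ell\le\lambda\ell^{-2}$.

On this set the right side of (3.7) is Lipschitz in the unweighted $\ell^1$ norm. Picard iteration therefore gives a solution, which depends continuously on the initial data.

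By (3.6), $|G_t(x)-G_t(0)|\le C\ell^{-5}|x|$. It follows that $\partial_tu_t=\frac12G_t(0)\Delta U_t+O(\lambda^2\ell^{-4})$. The first term cancels in $\partial_tr_t$, and (3.8c) follows.

The increments $r_{t_\mu}-r_0$ and $U_{t_\mu}-U_0$ are thus continuous functions of $(r_0,U_0)$, bounded by $C\lambda^2$ and $\rho\lambda$. Brouwer's theorem, applied to the map "target minus increment", gives initial data satisfying (3.8d). We apply it among the forms that share the symmetries of $V^0$, a class which the flow preserves.

For this solution $|r_t|\le CK\lambda\mu^2+C\lambda^2\ell^{-2}$. If $B$ was chosen large in terms of $N,P,K$, and $\lambda$ is small, then $|u_t|\le B\lambda\ell^{-2}$ throughout. The projection never acts, and (3.8) is proved.

### C. Removing the Short Wavelengths

Fix any scale $\sigma$ with $\max(\mu,T)\le\sigma\le1$. Put $\tau=\sigma^{-2}-1$, and let $|J|\le K_1\lambda\sigma^3$. In this subsection $t\le\tau$, so that $\ell\le1/\sigma\le\beta$.

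On the periodic lattice the heat kernel is $G_t+q_t$, where $q_t$ is the sum over non-trivial images. From (3.6),

$$|\nabla^iq_t(x)|\le C\ell^{-4-i}e^{(|x|-\beta)/\ell},\qquad \delta_t\equiv\int_0^tq_s(0)\,ds\le C\ell^{-2}e^{-\beta/\ell}.\tag{3.11}$$

Evaluate the $V_n$ on periodic fields, summing one argument over a period. Define

$$W^0_t=\sum_nV_n+\Theta_t+{\rm const},\qquad\Theta_t=\tfrac12\delta_t\sum_x\Delta U_t(X_x),$$

$$W_t(X)=W_t^0(X+tJ)-(J,X)-\tfrac12t\,\Omega|J|^2 .\tag{3.12}$$

The constant vanishes at $t=0$ and is chosen to cancel the field independent terms in (2.2). It does not depend on $J$. Then $W_0$ is the potential in (3.1). Direct substitution shows that the error (2.2) of $W_t$ at $X$ equals the error $R_t^0$ of $W_t^0$ at $X+tJ$.

Put $j=1+\ln(1/\sigma\ell)$; note that $j\le n_*/5$. Call a random field *regular* at time $t$ if, at every site,

$$\|X_x\|_p+\ell\,\|\nabla X_x\|_p\le K_3\sqrt{p+j}\,/\ell,\qquad1\le p\le8n_* .\tag{3.13}$$

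By Hölder's inequality, the terms of degree $n$ are then controlled by

$$z_n=(A\lambda)^{n/2-1}\big[K_3^2(4n+j)\big]^{n/2},\qquad n\le2n_* .$$

For small $\varepsilon_1$ we have $z_{n+2}/z_n\le9eAK_3^2\lambda n_*\le e^{-4}$. Consequently

$$\sum_{n\ge4}z_n\le C\lambda j^2,\qquad\sum_{n\ge6}z_n\le C\lambda^2j^3,\qquad\sum_{n>n_*}z_n\le Ce^{-n_*}.\tag{3.14}$$

The error $R_t^0$ consists of four kinds of terms. We bound their expectations per site on a regular field.

(i) The quadratic terms of (3.7) with degree above $n_*$ were dropped. They give at most $C\ell^{-6}e^{-n_*}$.

(ii) The image contractions $-\frac12\Delta_{q_t}V_n$ with $n\ge6$ give at most $C\lambda^2j^3\ell^{-6}e^{-\beta/\ell}$. The growth of $q_t$ in (3.11) is absorbed by the weight in $|V_n|_0$.

(iii) The term $-\frac12\Delta_{q_t}V_4$ combines with $\frac12q_t(0)\sum_x\Delta U_t$ from $\partial_t\Theta_t$. Each term of the difference contains either $q_t(y-z)-q_t(0)$ or a difference of $X$ at two points. Either factor supplies the weight $e_1({\rm diam}/\ell)$. Since $|V_4|_1\le C\lambda^2$, the bound in (ii) applies.

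(iv) The remaining terms are $\frac12\delta_t\sum_x\Delta\partial_tU_t$ and the quadratic terms containing $\partial\Theta_t$. By (3.8), (3.9) and (3.11), they also obey the bound in (ii).

Our choices give $e^{-n_*}\le\lambda^2\mu^4$. Hence, for a field that is regular at all times,

$$\Omega^{-1}\int_0^\tau\langle|R^0_t|\rangle\,dt\le Ce^{-n_*}+C\lambda^2\int_0^\tau j^3\ell^{-6}e^{-1/\sigma\ell}\,dt\le C\lambda^2\sigma^4 .\tag{3.15}$$

**Lower bound.** Let $f$ be differentiable at $J$, and assume for now that $|\phi_J|\le K_2\sigma$. Chebyshev's exponential inequality and differentiability imply that $\bar\Phi\to\phi_J$ in every $L^p$ as $L\to\infty$.

Take $\nu_0$ to be the exact measure. Then $X_t$ is dominated by $D_t$, and (2.6) shows that $X_t+tJ$ is regular if $K_3$ is large enough. So (2.3) applies with the error (3.15).

**Upper bound.** Let $\nu$ be any Gaussian law with constant mean $|\phi|\le K_2\sigma$, covariance at most $D_\tau$, and constant mode of variance $O(1/\Omega)$. Let $\chi$ project the field at each site onto the ball of radius $h/\ell$, where $h^2=h_0j$. In (2.4) choose

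$$b_t(X)=(\partial W_t^0)\big(\chi(X+tJ)\big)-J .$$

For small $\varepsilon_0$ and $\lambda_0$ we have $A\lambda h^2\le\frac12$. Then (3.8) and (3.9) give the deterministic bound

$$|G_t*b_t|+\ell\,|\nabla G_t*b_t|\le C\lambda h^3\ell^{-3}.$$

The displacement accumulated between times $\tau$ and $t$ is therefore at most $C\lambda h^3/\ell\le\sqrt j/\ell$. The same bound holds for $\ell$ times its gradient. The rest of $X_t$ is Gaussian, with covariance at most $D_t$. Thus $X_t+tJ$ is regular, with $K_3$ independent of $h_0$.

Take $h_0=21e^2K_3^2$, and use (3.13) with $p=20j$. The probability that $\chi$ changes the field at a given site is at most $e^{-20j}$. By Hölder's inequality, (3.9) with $s=t/2$, and (3.14),

$$\Omega^{-1}\big\langle\|\partial W_t-b_t\|^2_{\mathcal G_t}\big\rangle\le C\lambda^2j^4\ell^{-6}e^{-10j}.$$

The integral of this over $t\le\tau$ is at most $C\lambda^2\sigma^4$.

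**The action at scale $\sigma$.** At $t=\tau$ we have $j=1$. On a regular field, each of the following changes costs $O(\lambda^2\sigma^4)$ per site:

- dropping the $V_n$ with $n\ge6$;
- replacing $V_4$ by $\sum_xU_\tau(X_x)$;
- dropping the shift $\tau J$ and the last term of (3.12).

Let $\theta=\int_0^\infty q_s(0)\,ds$ at $L=\infty$. The Green's function of $\mathbb Z^4$ is $1/(4\pi^2x^2)+O(|x|^{-4})$ [21]. Summing it over the images in time gives

$$\theta=\frac{T^2}{12}+O(T^4).\tag{3.16}$$

Since $c_\tau=\bar c_\tau+\theta-\delta_\tau$, the local part of $W_\tau^0$ equals, up to a constant, the Wick polynomial $:\!V_L^\sigma\!:\ =e^{-c_\tau\Delta/2}V_L^\sigma$, where

$$V_L^\sigma=r_\tau+U_\tau+\tfrac12\theta\,\Delta U_\tau .$$

Define

$$\Gamma(\nu)=H(\nu|\gamma_\tau)+\nu\Big(\sum_x:\!V_L^\sigma(X_x)\!:-(J,X)+V_2'(X)\Big).$$

Up to one additive constant, independent of $J$ and $\nu$, we have shown that

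$$\Omega^{-1}\Gamma(\nu_\tau)-C\lambda^2\sigma^4\ \le\ f(J)\ \le\ \Omega^{-1}\Gamma(\nu)+C\lambda^2\sigma^4 .\tag{3.17}$$

Here $\nu_\tau$ comes from the exact measure, and $\nu$ is any of the Gaussian trial laws.

### D. High Temperature Effective Potential

We now resum the mass. Let $M^2=\partial\partial V_L^\sigma(\phi)$, and put

$$\mathcal F(\phi)=V_L^\sigma(\phi)-J\cdot\phi-\frac T{12\pi}{\rm tr}\,(M^2)_+^{3/2}.$$

By (3.8c) we can choose $K_2$ so that

$$\mathcal F(\phi)\ge\mathcal F(0)+\lambda\sigma^4\qquad\text{for }|\phi|\ge K_2\sigma .\tag{3.18}$$

For $|\phi|\le K_2\sigma$ define

$$\kappa^2=\lambda^{3/2}\sigma^2,\qquad Q=(M^2)_++\kappa^2,\qquad\omega=\|(M^2)_-\|+\kappa^2 .$$

Both $\|Q\|$ and $\omega$ are $O(\lambda\sigma^2)$. Let $\gamma^Q$ be the Gaussian with mean $\phi$ and covariance $D^Q=(D_\tau^{-1}+Q)^{-1}$.

Write $\int_k$ for the Matsubara sum and momentum integral. For an eigenvalue $s^2$ of $Q$ we claim

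$$\tfrac12\int_k\big[\ln(1+s^2D_\tau)-s^2D_\tau\big]=-\frac{Ts^3}{12\pi}+O\Big(s^4\ln\frac\sigma s\Big),\qquad\int_k\frac{s^2D_\tau^2}{1+s^2D_\tau}\le C\sigma s .\tag{3.19}$$

The absolute value of the first integrand is at most $\min(s^2D_\tau,s^4D_\tau^2)$. This decreases with the frequency, so the sum over non-zero frequencies is bounded by a four-dimensional integral, which is $O(s^4\ln(\sigma/s))$.

In the static term, $|D_\tau-1/k^2|\le C\sigma^{-2}$ for $|k|\le\sigma$. Replacing $D_\tau$ by $1/k^2$ and integrating over $\mathbb R^3$ therefore costs $O(Ts^4/\sigma)$, and gives $-Ts^3/12\pi$. The same splitting bounds the second integral by $C[Ts+s^2\ln(\sigma/s)]$, which proves (3.19).

Let $\nu$ have mean $\phi$, and put $Y=X-\phi$. Then

$$H(\nu|\gamma_\tau)+\tfrac12\nu\big((Y,QY)\big)=H(\nu|\gamma^Q)+\tfrac12\Omega\int_k{\rm tr}\ln(1+QD_\tau).$$

We expand $:\!V_L^\sigma\!:$ in $Y$ and Wick order it anew with respect to $D^Q$. The matrix $d=c_\tau-D^Q(x,x)$ is a function of $Q$, and $0\le d\le C\sigma Q^{1/2}$ by (3.19). The new ordering replaces $V_L^\sigma$ by $e^{-\Delta_d/2}V_L^\sigma$. This changes the Hessian by $O(\lambda\|d\|)=O(\kappa^2)$. The terms linear in $Y$ have zero expectation.

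The constant terms per site add up to

$$V_L^\sigma(\phi)-J\cdot\phi+\tfrac12\int_k{\rm tr}\big[\ln(1+QD_\tau)-QD_\tau\big]+\tfrac12{\rm tr}\,d\,(Q-M^2)+O(\lambda\|d\|^2).\tag{3.20}$$

On the range of $(M^2)_-$ we have $d\le C\sigma\kappa$. So the last two terms are $O(\sigma\omega^{3/2}+\lambda^2\sigma^4)$. Removing $\kappa^2$ from the cubic term of (3.19) costs $O(\lambda^2\sigma^4)$.

By (3.8b), the symbol of $V_2'$ is bounded by $C\lambda\hat k^2$. Also $0\le D_\tau-D^Q\le\|Q\|D_\tau^2$. Hence the expectation of $V_2'$ in $\gamma^Q$ is a $\phi$-independent constant, up to $C\lambda\|Q\|c_\tau\le C\lambda^2\sigma^4$ per site.

Collecting terms, and again omitting a constant, we find

$$\Omega^{-1}\Gamma(\nu)=\mathcal F(\phi)+\Omega^{-1}\big[H(\nu|\gamma^Q)+\nu(\widetilde W_\tau)\big]+O(\Xi),\qquad\Xi=\sigma\omega^{3/2}+\lambda^2\sigma^4\ln\frac1\lambda .\tag{3.21}$$

Here

$$\widetilde W_t=\ :\!\sum_x(w_2+w_3+w_4)(Y_x)+V_2'(Y)\!:\ ,$$

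with Wick ordering relative to $e^{(t-\tau)\Box}D^Q$ and with $V_2'$ frozen at time $\tau$. The forms $w_i$ have degree $i$, and

$$|w_2|\le C\omega,\qquad|w_3|\le C\lambda\sigma,\qquad|w_4|\le C\lambda .$$

For $\nu=\gamma^Q$ the square bracket in (3.21) vanishes. For $\nu=\nu_\tau$ and $\phi=\phi_J$, we bound it below by applying (2.3) again, now to $Y$, with $\mathcal D=D^Q$ and starting at time $\tau$.

Wick polynomials solve the linear part of the flow equation, and $0\le\mathcal G_t\le1$. So the error is at most $\frac12\|\partial\widetilde W_t\|^2$. The field $Y_t$ is dominated by $D_t$, its constant mode tends to zero, and now $c_t\le C\sigma/\ell\le C\sigma^2$. Hence

$$\Omega^{-1}\nu_t(R_t)\le C\Big[\omega^2c_t+\lambda^2\sigma^2c_t^2+\lambda^2c_t^3+\lambda^2\!\int_k\hat k^4D_t\Big]\le C\Big[\frac{\omega^2\sigma}\ell+\frac{\lambda^2\sigma^4}{\ell^2}\Big].\tag{3.22}$$

We stop at $\ell=\omega^{-1/2}$, which lies between $1/\sigma$ and $\lambda^{-3/4}/\sigma$. Since $dt=2\ell\,d\ell$, the integral of (3.22) is $O(\Xi)$.

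At the final time the relative entropy is non-negative, and

$$\Omega^{-1}|\nu_t(\widetilde W_t)|\le C\big[\omega\sigma/\ell+\lambda\sigma(\sigma/\ell)^{3/2}+\lambda\sigma\ell^{-3}\big]\le C\Xi .$$

The middle term is the geometric mean of $\sigma\omega^{3/2}$ and $\lambda^2\sigma^4$. Thus (3.17) becomes

$$\mathcal F(\phi_J)-C\,\Xi(\phi_J)\ \le\ f(J)-f_0\ \le\ \mathcal F(\phi)+C\,\Xi(\phi)\qquad(|\phi|\le K_2\sigma),\tag{3.23}$$

with $f_0$ independent of $J$ and $\phi$.

It remains to show that negative eigenvalues of $M^2$ are harmless. Let $\mathcal F^*=\mathcal F(\phi)-\min\mathcal F$, which is $O(\lambda\sigma^4)$. Suppose the lowest eigenvalue of $M^2$ is negative, and average $\mathcal F$ over the two points at distance $s\le C\sigma$ from $\phi$ along its eigenvector. The average of the two Hessians is $M^2+O(\lambda s^2)$. The function ${\rm tr}\,(\cdot)_+^{3/2}$ is convex, and its Lipschitz constant in this range is $C\sqrt\lambda\,\sigma$. Therefore

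$$-\mathcal F^*\le-\tfrac12\|(M^2)_-\|\,s^2+C\lambda s^4+C\kappa^2s^2 .$$

Choosing $s^4=\mathcal F^*/\lambda$, or $s\to0$ if $\mathcal F^*=0$, gives $\omega\le C(\kappa^2+\sqrt{\lambda\mathcal F^*})$. By Young's inequality, the errors in (3.23) then satisfy

$$C\,\Xi\le\tfrac12\mathcal F^*+C'\lambda^2\sigma^4\ln(1/\lambda).$$

Taking $\phi$ in (3.23) to be a minimum of $\mathcal F$, we obtain

$$|f(J)-f_0-\min\mathcal F|\le C\lambda^2\sigma^4\ln\frac1\lambda,\qquad\mathcal F(\phi_J)\le\min\mathcal F+C\lambda^2\sigma^4\ln\frac1\lambda .\tag{3.24}$$

We can now remove the assumption $|\phi_J|\le K_2\sigma$. Take the scalar product of the equation of motion $\langle\partial(u_0+U_0)(\Phi_x)\rangle=J$ with $\phi_J$. By (2.6) and (3.8),

$$4U_0(\phi_J)\le C\lambda(1+|\phi_J|^3).$$

So $|\phi_J|$ is bounded by a constant that does not depend on $K_2$, and we take $K_2$ larger than this constant.

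Suppose that $|\phi_J|>K_2\sigma$. The scale $\sigma'=|\phi_J|/K_2$ lies in $(\sigma,1]$, and all our hypotheses hold at that scale. But then the second bound in (3.24) contradicts (3.18). So (3.24) holds wherever $f$ is differentiable. By continuity, its first bound holds for all $|J|\le K_1\lambda\sigma^3$.

Now set $\sigma=\max(\mu,T)$ and let $T\le\sqrt\lambda$. By (3.8c,d),

$$r_\tau=\tfrac12\phi\cdot m^2\phi+O(\lambda^2\sigma^2),\qquad U_\tau=\lambda P+O\big(\lambda^2\ln(\sigma/\mu)\big).$$

Together with (3.16), this shows that $\mathcal F$ and $V_D-J\cdot\phi$ differ by a constant plus $O(\eta)$ on $|\phi|\le K_2\sigma$. For $K_2$ large this ball contains the minima of both. Letting $J\to0$ in the second bound of (3.24) proves (3.5).

The first bound of (3.24) says that $f-f_0$ is within $C\eta$ of $f_D(J)=\min_{\phi'}[V_D(\phi')-J\cdot\phi']$, after a change of $f_0$. Let $|\phi|\le K\sigma$. On the sphere $|J|=K_1\lambda\sigma^3$, the test point $\phi'=(K+1)\sigma J/|J|$ gives

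$$f_D(J)+J\cdot\phi\le(C_2-K_1)\lambda\sigma^4,\qquad\text{while}\qquad f_D(0)\ge-C_2\lambda\sigma^4 .$$

Here $C_2$ depends only on $N,P,K$. Take $K_1=2C_2+3$, and take $\varepsilon_0,\lambda_0$ so small that $C\eta\le\lambda\sigma^4$. By concavity, the suprema defining $V$ and ${\rm conv}\,V_D$ are both attained inside the sphere. This proves (3.4) and completes the proof of the theorem.

## IV. Discussions and Conclusions

Equation (3.4) shows that the cancellation found in Ref. [4] is a property of the exact theory, for any number of fields. To order $\lambda^{3/2}$ the effective potential is determined by $V_L$ and the cubic term alone. The imaginary part of the improved potential plays no role at this order. Goldstone bosons cause no infrared difficulty, because the proof never needs a positive lower bound on $M_L^2$.

We now turn to symmetry non-restoration. Put $\phi=Tx$ with $T\ge\mu$. For bounded $x$,

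$$\frac{V_D}{\lambda T^4}=P(x)+\frac1{24}\Delta P(x)+O\Big(\frac{\mu^2}{T^2}+\sqrt\lambda\Big).\tag{4.1}$$

In the same units the error in (3.5) is at most $C[\varepsilon_0+\lambda\ln(1/\lambda)]$. It can be made as small as we wish by decreasing $\varepsilon_0$ and $\lambda_0$.

If the quadratic form $\Delta P$ takes a negative value, then $P+\Delta P/24$ has a negative minimum, and (3.5) excludes a neighborhood of $x=0$. We conclude:

*If $\Delta P$ has a negative direction, there is a constant $K'$ such that the symmetry $\Phi\to-\Phi$ is spontaneously broken at every temperature $K'\mu\le T\le\sqrt\lambda$. The order parameter is bounded above and below by constant multiples of $T$.*

If instead $\Delta P\ge0$, the same equations give

$$|\phi|^4/T^4\le C\big[\mu^2/T^2+\sqrt\lambda+\lambda\ln(T/\mu)\big]\qquad\text{on }\mathcal M(T).$$

The sign of the one-loop thermal mass matrix therefore decides, in the exact theory, whether there is order at leading order in $T$.

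Weinberg's $O(N_1)\times O(N_2)$ model has masses $m_1^2,m_2^2$ and

$$P=\tfrac14g_1|\phi_1|^4-\tfrac12g_{12}|\phi_1|^2|\phi_2|^2+\tfrac14g_2|\phi_2|^4,$$

with positive couplings and $g_{12}^2<g_1g_2$. Here $\Delta P=-\alpha_1|\phi_1|^2+\alpha_2|\phi_2|^2$, where

$$\alpha_1=N_2g_{12}-(N_1+2)g_1,\qquad\alpha_2=(N_2+2)g_2-N_1g_{12}.$$

Assume $\alpha_1>0$, $m_2^2\ge0$, and $g_1m_2^2+g_{12}m_1^2\ge0$. We have

$$g_1\alpha_2-g_{12}\alpha_1=N_2(g_1g_2-g_{12}^2)+2g_1(g_2+g_{12})>0 ,$$

so $V_L$ is minimized at $\phi_2=0$ for all $T$. Moreover $V_L/\lambda$ is a uniformly convex function of $(|\phi_1|^2,|\phi_2|^2)$. Then (3.5) gives, on $\mathcal M(T)$,

$$|\phi_1|^2=\frac1{g_1}\Big(\frac{\alpha_1T^2}{12}-\frac{m_1^2}\lambda\Big)_++O(\zeta\sigma^2),\qquad|\phi_2|^2=O(\zeta\sigma^2),\tag{4.2}$$

where $\zeta^2=\sqrt\lambda+\lambda\ln(\sigma/\mu)$.

For $m_1^2=-\lambda g_1\mu^2$, the $O(N_1)$ symmetry is broken at every temperature from zero up to $\sqrt\lambda$ times the cutoff. The ratio of this upper temperature to the vacuum scale may be exponentially large in $1/\lambda$.

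For $m_1^2=\lambda\mu^2$, put $T_*^2=12\mu^2/\alpha_1$. Below $T_*$ we have $|\phi_1|^2=O(\lambda^{1/4}\mu^2)$. Above any fixed multiple of $T_*$ greater than one, and for small enough $\varepsilon_0$ and $\lambda_0$, the symmetry is broken and $|\phi_1|$ is of order $T$.

The restoration found in the approximations of Ref. [11] thus does not occur in the exact theory in this range. There is no conflict with Ref. [14], which concerns large temperature at fixed cutoff.

Several questions remain open. We have not computed $\lambda_0$ and $\varepsilon_0$, so the theorem does not certify any particular numerical coupling. Where $V_D$ has its minimum at the origin, we bound the order parameter but do not prove that it vanishes. The barrier between the two degenerate minima found in Ref. [4] has height of order $\lambda^3T^4$, which is below our error, so we draw no conclusion about the order of that transition. Finally, the sunset graph is of order $\lambda^2T^4\ln\lambda$ in perturbation theory [6]. We therefore expect the error in (3.4) to be of optimal order for $V_D$, but we have not proved this.
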